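\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hd}{(H^{1})'}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\io}{\int_\Omega}

\begin{document}

\title{A Short Proof of Global Existence for a Chemotaxis Model\\ with Local Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Burger, Lauren\c cot and Trescases proved that the chemotaxis system with local sensing and
exponential motility has a global weak-strong solution, in every dimension and for every mass.
We give a short, self-contained proof of their theorem, including its estimates. The two unknowns
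are updated in turn by linear Neumann problems, the estimates follow from three tangent
inequalities for convex functions, and the limit is taken at each fixed time. No fixed point
theorem, parabolic theory, elliptic regularity or Aubin--Lions lemma is used. As a consequence,
the theorem holds on Lipschitz domains.
\end{abstract}

\section{Introduction}

This note is concerned with the construction of global solutions to the chemotaxis system
\begin{subequations}\label{sys}
\begin{align}
\partial_t u &= \Delta(e^{-v}u) && \text{in } (0,\infty)\times\Omega, \label{sys1}\\
\partial_t v &= \epsilon\Delta v-\beta v+u && \text{in } (0,\infty)\times\Omega, \label{sys2}\\
\partial_\nu(e^{-v}u) &= \partial_\nu v=0 && \text{on } (0,\infty)\times\partial\Omega,\\
(u,v)(0) &= (u_0,v_0) && \text{in } \Omega,
\end{align}
\end{subequations}
where $\Omega\subset\R^d$ is a bounded domain, $\epsilon>0$ and $\beta\ge0$. The unknowns are a
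cell density $u\ge0$ and the concentration $v\ge0$ of an attractant produced by the cells. The
system belongs to the family introduced by Keller and Segel \cite{KS}. It describes cells that
slow down where $v$ is large, without measuring its gradient.

System \eqref{sys} dissipates the entropy of the minimal Keller--Segel model,
\begin{equation}\label{entropy}
\E(u,v):=\io\Big(\frac\epsilon2|\nabla v|^2+\frac\beta2v^2-uv+h(u)\Big)dx,
\qquad h(s):=s\log s-s+1\ge0 .
\end{equation}
In general this functional is not bounded from below. Burger, Lauren\c cot and Trescases
\cite{BLT} found that a duality estimate for \eqref{sys1} nevertheless keeps it bounded from below
on finite time intervals, and they deduced global existence. Their formal estimates take a few
lines. Most of the work lies in building approximate solutions that obey both estimates and in
passing to the limit, and this is the part that we simplify.

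\subsection{Main result}

\paragraph{Notations.} Throughout, $\Omega$ is a bounded connected Lipschitz domain with
$|\Omega|=1$, and $Q_T:=(0,T)\times\Omega$. The spaces $L^p$ and $H^1$ are taken over $\Omega$, the
norm of $L^p$ is $\|\cdot\|_p$, and infima and suprema of functions are essential ones. The
Neumann Laplacian $\Delta:H^1\to\Hd$ is defined by
$\langle\Delta z,\varphi\rangle=-\io\nabla z\cdot\nabla\varphi\,dx$, so it includes the boundary
condition. For $f\in\Hd$ we put $\overline f:=\langle f,1\rangle$. If $\overline f=0$, then
$Kf\in H^1$ is the solution of $-\Delta Kf=f$ with mean zero, and, as in \cite{BLT}, the $\Hd$-norm
of $f$ is taken to be
\[
\|f\|_*:=\|\nabla Kf\|_2=\langle f,Kf\rangle^{1/2}.
\]
Thus $K\Delta z=\overline z-z$ and $\langle f,\varphi\rangle\le\|f\|_*\|\nabla\varphi\|_2$.
Finally, $f\in L^1\cap\Hd$ means that $\langle f,\varphi\rangle=\io f\varphi\,dx$ for all
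$\varphi\in H^1\cap L^\infty$. Testing with $C^\infty(\overline\Omega)$ gives the same notion, since
each such $\varphi$ is the limit in $H^1$ of a uniformly bounded sequence of smooth functions.

\begin{definition}[Weak-strong solution]\label{def}
Let $m:=\overline{u_0}$. A pair $(u,v)$ is a global weak-strong solution of \eqref{sys} if, for
every $T>0$,
\[
u\in L^\infty(0,T;L^1\cap\Hd),\qquad v\in L^\infty(0,T;H^1)\cap H^1(0,T;L^2),\qquad
e^{-v}u\in L^2(Q_T),
\]
if $\overline u=m$ and
\begin{align}
\partial_tK(u-m)&=\overline{e^{-v}u}-e^{-v}u &&\text{in } L^2(Q_T),\label{weak1}\\
\partial_tv&=\epsilon\Delta v-\beta v+u &&\text{in } \Hd \text{ for a.e. } t\in(0,T),\label{weak2}
\end{align}
and if $K(u(0)-m)=K(u_0-m)$ and $v(0)=v_0$.
\end{definition}

This is the notion of \cite[Definitions 1.1 and 1.2]{BLT}, where the left-hand side of
\eqref{weak1} is written $K\partial_tu$. Since $\partial_tv\in L^2(Q_T)$, equation \eqref{weak2} is
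also an identity between two elements of $L^2(Q_T)$. To state the estimates, we set
\[
\Hh(u,v):=\io\Big(\frac\epsilon4|\nabla v|^2+\frac\beta4v^2+h(u)\Big)dx,
\qquad
b(t):=\begin{cases}m^2/\beta&\text{if }\beta>0,\\ m(\overline{v_0}+mt)&\text{if }\beta=0.\end{cases}
\]

\begin{thm}[Global existence]\label{main}
Let $d\ge1$, $\epsilon>0$ and $\beta\ge0$. Let $u_0\in L^1\cap\Hd$ and $v_0\in H^1$ be nonnegative,
with $h(u_0)\in L^1$ and $m:=\overline{u_0}$. Then \eqref{sys} has a nonnegative global weak-strong
solution $(u,v)$ such that, for every $t>0$, we have $\io u(t)\,dx=m$,
\begin{equation}\label{dual}
\|u(t)-m\|_*^2+2\int_0^t\!\io e^{-v}u^2\,dx\,ds\le R(t):=\|u_0-m\|_*^2+2m^2t,
\end{equation}
and
\begin{multline}\label{ent}
\Hh(u(t),v(t))+\int_0^t\Big(4\big\|\nabla\sqrt{e^{-v}u}\big\|_2^2
+\|\epsilon\Delta v-\beta v+u\|_2^2\Big)ds\\
\le\E(u_0,v_0)+\frac{R(t)}\epsilon+b(t).
\end{multline}
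\end{thm}

For smooth $\Omega$ this is \cite[Theorem 1.3]{BLT}, with the same constants. The condition
$h(u_0)\in L^1$ is written there as $\io u_0\log(u_0/m)\,dx<\infty$. The last term of \eqref{ent}
is $m^2/\beta$ in \cite{BLT}, which is infinite when $\beta=0$; here it is finite in that case too.

\subsection{Literature on System \eqref{sys}}

In \cite{BLT}, the coupling terms are smoothed by the operator $(I-\nu\Delta)^{-d}$, which
requires elliptic regularity up to $H^{2d+1}$. The smoothed system is solved by Schauder's fixed
point theorem, on the basis of Aronson's theory of linear parabolic equations. Its entropy
inequality is obtained by regularizing the logarithm and passing to a limit. The
Aubin--Lions--Simon lemma enters both the fixed point argument and the limit $\nu\to0$.

For regular data, global classical solutions are now known in all dimensions \cite{FS,JLZ}. They
could serve as approximate solutions, but their construction rests on comparison arguments and
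parabolic regularity, and is harder than Theorem~\ref{main} itself. Weak solutions for other
motilities are built in \cite{LJ,DLTW}, under assumptions that exclude \eqref{sys}.

The work closest to this note is that of Herda, Trescases and Zurek \cite{HTZ}. They combine finite
volumes with a linearly implicit time stepping, which Liu, Wang and Zhou \cite{LWZ} had used,
together with the unknown $e^{-v}u$, for the minimal Keller--Segel model. They establish discrete
entropy and duality estimates, and prove convergence to a weak solution of \eqref{sys} on
polyhedral domains for $d\le3$, $\beta>0$ and $u_0\in L^2$. We take the time stepping from these two
papers, and Proposition~\ref{est} is the mesh-free counterpart of the estimates of \cite{HTZ}. Time
discretization as a way of keeping both entropy and duality also appears, for other cross-diffusion
systems, in \cite{DLMT}.

Our contribution is to show that this time stepping, with no mesh and no smoothing of the
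equations, gives the full theorem by elementary means. Two observations make the proof short.
\begin{itemize}
\item A single maximum principle keeps every iterate bounded, and the density bounded away from
zero, in any dimension. All test functions in the estimates, including the logarithm, are then
admissible as they stand.
\item Once the two discrete time derivatives converge weakly in $L^2(Q_T)$, the iterates converge
weakly at \emph{every} time. The nonlinear terms can then be treated at a fixed time, where
compactness in space is enough.
\end{itemize}
Besides basic facts on integration and Sobolev spaces, we use four textbook results
\cite{Brezis}: the Lax--Milgram lemma; Rellich's theorem that $H^1$ embeds compactly in $L^2$;
Mazur's theorem that closed convex sets are weakly closed, so that convex lower semicontinuous
functionals are weakly lower semicontinuous; and the Dunford--Pettis theorem that bounded,
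uniformly integrable sets are relatively weakly compact in $L^1$.

\subsection{Organization of the paper}

Section~\ref{sec:structure} explains the choice of approximation and records the lower bound for
the entropy. Theorem~\ref{main} is proved in Section~\ref{sec:existence}, and
Section~\ref{sec:conclusion} contains closing comments.

\section{Structure of the model and \emph{a priori} estimates}\label{sec:structure}

\subsection{Basic \emph{a priori} estimates}

This subsection is only a motivation. Put $w=e^{-v}u$. For smooth positive solutions,
\begin{gather*}
\frac12\frac d{dt}\|u-m\|_*^2=-\io uw\,dx+m\overline w,\\
\langle\partial_u\E,\partial_tu\rangle=\io\log w\,\Delta w\,dx=-4\|\nabla\sqrt w\|_2^2,
\qquad
\langle\partial_v\E,\partial_tv\rangle=-\|\partial_tv\|_2^2 .
\end{gather*}
Each identity uses only one of the two equations, and remains true if the other unknown is frozen.
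With the other unknown frozen, each equation is linear and $\E$ is convex. Alternating implicit
Euler steps should therefore be linear problems that keep all three identities as inequalities.

\subsection{Entropy on $\Hd$-bounded sets}

Let $u\in L^\infty$ be nonnegative with $\overline u=m$, and let $v\in H^1$. By Young's inequality,
\[
\io uv\,dx=\langle u-m,v\rangle+m\overline v
\le\frac1\epsilon\|u-m\|_*^2+\frac\epsilon4\|\nabla v\|_2^2+m\overline v .
\]
This gives the following form of the lower bound of \cite{BLT}:
\begin{equation}\label{lower}
\Hh(u,v)\le\E(u,v)+\frac1\epsilon\|u-m\|_*^2+\Big(m\overline v-\frac\beta4\|v\|_2^2\Big).
\end{equation}
If $\beta>0$, the last bracket is at most $m^2/\beta$.

\section{Global existence of weak solutions}\label{sec:existence}

We assume that $m>0$. If $m=0$, the same proof applies with $u^n=w^n=0$ for all $n$.

\subsection{Existence for the approximate system}

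The time step $\tau$ runs through $1/2,1/3,\dots$, and we do not display the dependence of the
iterates on $\tau$. We first choose bounded starting values.

\begin{lemma}\label{data}
For each $\tau$ there are $u^0\in L^\infty$ and $v^0\in H^1\cap L^\infty$ with $u^0\ge\tau m$,
$\overline{u^0}=m$ and $0\le v^0\le v_0$, such that, as $\tau\to0$,
\[
u^0\to u_0\ \text{ in }\Hd,\qquad v^0\to v_0\ \text{ in }H^1,\qquad
\E(u^0,v^0)\to\E(u_0,v_0)\in\R .
\]
\end{lemma}

\begin{proof}
Take $v^0:=\min\{v_0,1/\tau\}$. If $0\le\varphi\in H^1$, then $\min\{\varphi,k\}\to\varphi$ in $H^1$
as $k\to\infty$, and monotone convergence gives $\io u_0\varphi\,dx=\langle u_0,\varphi\rangle$
(cf.~\cite{BB}). By linearity, $u_0\varphi\in L^1$ and the same identity holds for all
$\varphi\in H^1$. Hence $\min\{u_0,k\}\wto u_0$ in $\Hd$ by dominated convergence. Mazur's theorem
then provides $f_\tau\in L^\infty$ with $0\le f_\tau\le u_0$ and $f_\tau\to u_0$ in $\Hd$. Moreover
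$\|u_0-f_\tau\|_1=\langle u_0-f_\tau,1\rangle\to0$. Set
\[
u^0:=m+(1-\tau)\big(f_\tau-\overline{f_\tau}\big).
\]
Then $\overline{u^0}=m$, $\tau m\le u^0\le u_0+m$, and $u^0\to u_0$ in $\Hd$ and in $L^1$. It follows
that $\io u^0v^0dx\to\langle u_0,v_0\rangle=\io u_0v_0\,dx$. Finally, $h(u^0)\to h(u_0)$ in $L^1$ by
dominated convergence, because $h(u^0)\le1+h(u_0+m)\in L^1$.
\end{proof}

For $n\ge1$ we define $v^n$, and then $u^n$, by
\begin{subequations}\label{scheme}
\begin{align}
g^n:=\frac{v^n-v^{n-1}}\tau&=\epsilon\Delta v^n-\beta v^n+u^{n-1},\label{schv}\\
\frac{u^n-u^{n-1}}\tau&=\Delta w^n,\qquad w^n:=e^{-v^n}u^n.\label{schu}
\end{align}
\end{subequations}

\begin{lemma}\label{solv}
System \eqref{scheme} has a solution with $v^n,w^n\in H^1\cap L^\infty$, $v^n\ge0$ and
$\inf w^n>0$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Let $a,f\in L^\infty$ with $\inf a>0$. By the Lax--Milgram lemma, $az-\Delta z=f$ has a solution
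$z\in H^1$, and
\begin{equation}\label{max}
\inf(f/a)\le z\le\sup(f/a).
\end{equation}
Indeed, for $M=\sup(f/a)$ we have $a(z-M)-\Delta(z-M)=f-aM\le0$, and testing with $(z-M)_+$ gives
$z\le M$. The lower bound follows by changing signs.

Suppose now that $u^{n-1},v^{n-1}\in L^\infty$, with $\inf u^{n-1}>0$ and $v^{n-1}\ge0$. The two
equations of \eqref{scheme} read
\[
(1+\beta\tau)v^n-\epsilon\tau\Delta v^n=v^{n-1}+\tau u^{n-1},\qquad
e^{v^n}w^n-\tau\Delta w^n=u^{n-1}.
\]
By \eqref{max}, the first has a bounded solution $v^n\ge0$. Then the second has a bounded solution
$w^n$ with $\inf w^n>0$. The function $u^n:=e^{v^n}w^n$ is bounded with $\inf u^n>0$, so the induction
continues.
\end{proof}

\subsection{Uniform estimates for the approximate system}

\begin{prop}\label{est}
Let $R_\tau(t):=\|u^0-m\|_*^2+2m^2t$. For all $n\ge0$ we have $\overline{u^n}=m$,
$\overline{v^n}\le\overline{v_0}+mn\tau$, and
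\begin{align}
\|u^n-m\|_*^2+2\tau\sum_{j=1}^n\io e^{-v^j}(u^j)^2dx&\le R_\tau(n\tau),\label{duald}\\
\Hh(u^n,v^n)+\tau\sum_{j=1}^n\Big(4\big\|\nabla\sqrt{w^j}\big\|_2^2+\|g^j\|_2^2\Big)
&\le\E(u^0,v^0)+\frac{R_\tau(n\tau)}\epsilon+b(n\tau).\label{entd}
\end{align}
\end{prop}

\begin{proof}
Testing \eqref{scheme} with $1$ gives the statements on the means. In particular
$\overline{w^n}\le m$, since $0\le w^n\le u^n$. We now apply three times the inequality
$\Phi(x)-\Phi(y)\le\langle\Phi'(x),x-y\rangle$, valid for convex $\Phi$.

By \eqref{schu}, $K(u^n-u^{n-1})=\tau(\overline{w^n}-w^n)$. Therefore
\[
\frac12\|u^n-m\|_*^2-\frac12\|u^{n-1}-m\|_*^2
\le\tau\io(u^n-m)(\overline{w^n}-w^n)\,dx
\le-\tau\io u^nw^n\,dx+\tau m^2,
\]
and summation gives \eqref{duald}. Next, $\E$ is convex in each variable, and $\log w^n\in H^1$ by
Lemma~\ref{solv}. Using \eqref{schv} and then \eqref{schu}, we find
\begin{align*}
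\E(u^{n-1},v^n)-\E(u^{n-1},v^{n-1})
&\le\langle-\epsilon\Delta v^n+\beta v^n-u^{n-1},v^n-v^{n-1}\rangle=-\tau\|g^n\|_2^2,\\
\E(u^n,v^n)-\E(u^{n-1},v^n)
&\le\io(u^n-u^{n-1})\log w^n\,dx=-4\tau\big\|\nabla\sqrt{w^n}\big\|_2^2 .
\end{align*}
Add these inequalities, sum over the steps, and bound $\E(u^n,v^n)$ from below by \eqref{lower}.
This gives \eqref{entd}, because $\|u^n-m\|_*^2\le R_\tau(n\tau)$ and
$m\overline{v^n}-\frac\beta4\|v^n\|_2^2\le b(n\tau)$.
\end{proof}

\subsection{Passage to the limit in the approximate system}

For $t\in((n-1)\tau,n\tau]$ with $n\ge1$, put
\[
t_\tau:=n\tau,\qquad(u_\tau,v_\tau,w_\tau,g_\tau)(t):=(u^n,v^n,w^n,g^n),\qquad
u_\tau^-(t):=u^{n-1}.
\]
We combine Lemma~\ref{data} and Proposition~\ref{est} with the Poincar\'e--Wirtinger inequality and
the bound $(w^n)^2\le e^{-v^n}(u^n)^2$. For each $T>0$ we obtain a constant $C(T)$, independent of
$\tau$, such that
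\begin{align}
\|u^n\|_{\Hd}+\|h(u^n)\|_1+\|v^n\|_{H^1}&\le C(T)\qquad\text{for }0\le n\tau\le T,\label{b1}\\
\|w_\tau\|_{L^2(Q_T)}+\|g_\tau\|_{L^2(Q_T)}&\le C(T).\label{b2}
\end{align}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{b2} and a diagonal argument, there is a sequence $\tau\to0$ along which $w_\tau\wto w$ and
$g_\tau\wto g$ in $L^2(Q_T)$ for all $T$. All limits below are taken along this sequence.

\medskip\noindent\emph{Step 1: convergence at every time.}
Fix $t>0$. Summing \eqref{scheme} gives
\[
v_\tau(t)=v^0+\int_0^{t_\tau}g_\tau\,ds,\qquad
K(u_\tau(t)-m)=K(u^0-m)+\int_0^{t_\tau}(\overline{w_\tau}-w_\tau)\,ds .
\]
Replacing $t_\tau$ by $t$ changes the integrals by $O(\sqrt\tau)$ in $L^2$, by \eqref{b2}. The
right-hand sides therefore converge weakly in $L^2$ to
\begin{equation}\label{lim}
v(t):=v_0+\int_0^tg\,ds,\qquad z(t):=K(u_0-m)+\int_0^t(\overline w-w)\,ds .
\end{equation}
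The left-hand sides are bounded in $H^1$ by \eqref{b1}, so the convergence is also weak in $H^1$.
Setting $u(t):=m-\Delta z(t)$, we have $\overline{u(t)}=m$, $K(u(t)-m)=z(t)$ and
\begin{equation}\label{conv}
v_\tau(t)\wto v(t)\ \text{ in }H^1,\qquad u_\tau(t)\wto u(t)\ \text{ in }\Hd .
\end{equation}
The same argument with $t_\tau-\tau$ in place of $t_\tau$ shows that $u_\tau^-(t)\wto u(t)$ in $\Hd$.

\medskip\noindent\emph{Step 2: the nonlinear terms.}
We keep $t$ fixed and omit it from the notation. Since $h(s)/s\to\infty$ as $s\to\infty$, the bound
\eqref{b1} implies
\[
\eta(k):=\sup_\tau\int_{\{u_\tau>k\}}u_\tau\,dx\longrightarrow0\qquad\text{as }k\to\infty .
\]
By the Dunford--Pettis theorem, $(u_\tau)$ is relatively weakly compact in $L^1$, and \eqref{conv}
identifies every weak limit point with $u$. Thus $u\in L^1$ and $u_\tau\wto u$ in $L^1$. By
Rellich's theorem, $v_\tau\to v$ in $L^2$. In particular $u,v\ge0$. For $\theta\in[0,1]$ and $k>0$,
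\[
\io u_\tau\big|e^{-\theta v_\tau}-e^{-\theta v}\big|\,dx\le k\|v_\tau-v\|_1+\eta(k).
\]
Letting $\tau\to0$ and then $k\to\infty$, we see that the left-hand side tends to zero. Since
$e^{-\theta v}$ is bounded, we conclude that
\begin{equation}\label{prod}
e^{-\theta v_\tau(t)}u_\tau(t)\wto e^{-\theta v(t)}u(t)\ \text{ in }L^1
\qquad\text{for all }t>0\text{ and }\theta\in[0,1].
\end{equation}

\medskip\noindent\emph{Step 3: the equations.}
As pointwise weak limits of step functions in separable spaces, $u$ and $v$ are measurable in time,
with values in $L^1\cap\Hd$ and $H^1$ respectively. They inherit the bounds \eqref{b1}. For every
$t>0$, \eqref{prod} and Step~1 give
\begin{align*}
w_\tau(t)&\wto e^{-v(t)}u(t)&&\text{in }L^1,\\
g_\tau(t)=\big(\epsilon\Delta v_\tau-\beta v_\tau+u_\tau^-\big)(t)
&\wto\big(\epsilon\Delta v-\beta v+u\big)(t)&&\text{in }\Hd .
\end{align*}
Both sequences are bounded in these spaces, uniformly for $t\le T$. Test them with functions in
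$L^\infty(Q_T)$ and $L^\infty(0,T;H^1)$ respectively, and apply dominated convergence in time. This
identifies the weak limits:
\[
w=e^{-v}u,\qquad g=\epsilon\Delta v-\beta v+u\qquad\text{for a.e. }t>0.
\]
Since $w,g\in L^2(Q_T)$, the formulas \eqref{lim} now give $v\in H^1(0,T;L^2)$, the equations
\eqref{weak1} and \eqref{weak2}, and the initial conditions. Hence $(u,v)$ is a nonnegative global
weak-strong solution, and $\io u(t)\,dx=m$ for all $t$.

\medskip\noindent\emph{Step 4: the estimates.}
Fix $t>0$ and take $n=t_\tau/\tau$ in \eqref{duald} and \eqref{entd}. By Lemma~\ref{data}, the
right-hand sides converge to those of \eqref{dual} and \eqref{ent}. The sums on the left are
integrals over $(0,t_\tau)$, and we may restrict them to $(0,t)$. It remains to check that each term
on the left is lower semicontinuous.

The terms $\|u_\tau(t)-m\|_*^2$, $\Hh(u_\tau(t),v_\tau(t))$ and $\|g_\tau\|_{L^2(Q_t)}^2$ are convex
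lower semicontinuous functionals of weakly convergent arguments, so Mazur's theorem applies. For
the other two terms, by Fatou's lemma in time, it suffices to show that at each time $s>0$
\[
\|e^{-v/2}u\|_2^2\le\liminf_{\tau\to0}\|e^{-v_\tau/2}u_\tau\|_2^2,\qquad
I(e^{-v}u)\le\liminf_{\tau\to0}I(w_\tau).
\]
Here $I(f):=\|\nabla\sqrt f\|_2^2$ if $\sqrt f\in H^1$, and $I(f):=\infty$ otherwise. The first
inequality follows from \eqref{prod} with $\theta=1/2$, since $f\mapsto\|f\|_2^2$ is convex and lower
semicontinuous on $L^1$.

The second follows from \eqref{prod} with $\theta=1$, once we know that $I(f)\le\liminf I(f_j)$
whenever $0\le f_j\wto f$ in $L^1$. (This property also makes $s\mapsto I(e^{-v(s)}u(s))$
measurable.) To prove it, we may assume that $I(f_j)$ has a finite limit. Then $(\sqrt{f_j})$ is
bounded in $H^1$, so a subsequence converges weakly in $H^1$ and strongly in $L^2$ to some
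$\zeta\ge0$. Along it $f_j\to\zeta^2$ in $L^1$. Hence $\zeta=\sqrt f$ and
$I(f)=\|\nabla\zeta\|_2^2\le\lim I(f_j)$. This proves \eqref{dual} and \eqref{ent}.
\end{proof}

\section{Conclusion and outlook}\label{sec:conclusion}

The proof uses one approximation parameter and one linear problem. The pointwise bounds of
Lemma~\ref{solv} depend on $\tau$ and serve only to justify the computations, which is why the
dimension plays no role. The boundary enters only through Rellich's theorem, the resulting
Poincar\'e--Wirtinger inequality, and the density of smooth functions.

The uniqueness and regularity results of \cite{BLT} require more integrable data and are not
revisited here. Uniqueness in the full class of Definition~\ref{def} would imply convergence of
the whole family of approximations, and the present argument does not address it.

\end{document}
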